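# Optimal dependence on the alphabet size in estimation of large discrete graphical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many observations are needed to learn a graphical model whose $p$ variables each take $k$ values? For pairwise models of bounded width, the best known sufficient sample size grows as $k^4$ and the known necessary one as $k^2$. We show that $k^2$ is the correct order. More generally, for interactions of order at most $t$ and fixed width $\lambda$, the minimax sample size is of order $k^t\varepsilon^{-2}\log(pk/\delta)$. This holds both for estimating the top-order interactions to entrywise accuracy $\varepsilon$ and for recovering the graph when its interactions have strength at least $\varepsilon$. No condition is placed on the degree or on the decay of correlations.

The estimator is the log-linear interaction of a reweighted contingency table. Its weights come from a hierarchy of regressions, whose errors cancel to first order. The running time is of order $p^t$ up to a logarithmic factor, and polynomial in $k$. For large alphabets and high accuracy we also determine the dependence on the width, which is $e^{2t\lambda}$.

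## 1. Introduction

Graphical models for categorical data describe systems in which many variables with several possible states interact, such as the amino acids of a protein or the labels of an image. Let $X=(X_1,\dots,X_p)$ take values in $[k]^p$, with
$$
P(x)\propto\exp\Big\{\sum_{T\subseteq[p],\ 1\le|T|\le t}W_T(x_T)\Big\}.\tag{1}
$$
For $|T|\ge2$ the table $W_T$ is *centered*: it sums to zero in each argument. This makes these tables unique. Call a set $A$ with $2\le|A|\le t$ *terminal* if $W_T=0$ for all $T\supsetneq A$. A terminal set with $W_A\ne0$ is a *maximal hyperedge*. Two variables are conditionally dependent given the others exactly when they lie in a common maximal hyperedge. For $t=2$, every pair is terminal and the maximal hyperedges are the edges of the graph.

Let $\mathcal G(\lambda)$ be the class of models of width at most $\lambda$, meaning that
$$
\max_{i\in[p]}\ \max_{c\in[k]}\ \sum_{T\ni i}\ \max_{x:\,x_i=c}|W_T(x_T)|\le\lambda.\tag{2}
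$$
For $t=2$ this is the definition of Wu, Sanghavi and Dimakis (2019). Let $\mathcal G(\lambda,\varepsilon)$ be the subclass in which every maximal hyperedge has $\|W_A\|_\infty\ge\varepsilon$. Given $N$ independent copies of $X$, we ask two questions. How large must $N$ be to estimate every top-order table entrywise? How large must it be to find the maximal hyperedges?

Earlier work falls into two groups. The first assumes a sparse graph. Ravikumar, Wainwright and Lafferty (2010) and Jalali et al. (2011) analyzed penalized logistic regression under incoherence conditions. Bresler (2015) and Hamilton, Koehler and Moitra (2017) removed incoherence, at a doubly exponential cost in the degree. For binary pairwise models of bounded degree, bounds of order $\varepsilon^{-2}\log p$ were obtained by Santhanam and Wainwright (2012), Vuffray et al. (2016) and Lokhov et al. (2018).

The second group assumes only a norm bound such as (2). For pairwise models, the algorithm of Klivans and Meka (2017) has a sample bound of order $k^5$ in the alphabet size. Wu, Sanghavi and Dimakis (2019) improved this to
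$$
N=O\big(\lambda^2e^{14\lambda}\,k^4\,\varepsilon^{-4}\log(pk/\delta)\big)\tag{3}
$$
for failure probability $\delta$. They observed that $\Omega(k^2)$ observations are necessary, and left the gap open. Vuffray, Misra and Lokhov (2020) treated general order $t$. Their bound contains $k^{2(t-1)}\varepsilon^{-4}$, a basis-dependent constant, and the fourth power of an $\ell_1$ bound on the coefficients. Under (2), that $\ell_1$ bound can itself be of order $k^t$ in the indicator basis. We know of no result that attains the order $k^2$ over $\mathcal G(\lambda)$ for pairwise models, with or without a constraint on computation.

These three analyses read the interactions off a fitted regression, so their error is the square root of a prediction risk. For Gaussian models, Ren, Sun, Zhang and Zhou (2015) proceeded differently. They regressed a pair of variables on all the others and estimated the covariance of the residuals. The regression coefficients are then nuisance parameters, whose errors enter only at second order. We carry this idea over to (1), with a reweighted contingency table in the role of the residual covariance matrix.

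Let $N_{\rm est}$ be the smallest $N$ for which some estimator satisfies $\max_{|A|=t}\|\hat W_A-W_A\|_\infty\le\varepsilon$ with probability at least $1-\delta$ throughout $\mathcal G(\lambda)$. Let $N_{\rm gr}$ be the smallest $N$ for which some procedure returns the set of maximal hyperedges with probability at least $1-\delta$ throughout $\mathcal G(\lambda,\varepsilon)$.

**Theorem 1.** *Let $p\ge t\ge2$, $k\ge2$, $\lambda>0$, $0<\delta\le1/4$ and $0<\varepsilon\le4^{-t-1}\min(1,\lambda)$. Let $N^*$ be either $N_{\rm est}$ or $N_{\rm gr}$, and put*
$$
S=k^t\,\varepsilon^{-2}\log(pk/\delta).
$$

*(i) We have $c_te^{2t\lambda}S\le N^*\le e^{C_t(1+\lambda)}S$. For $t=2$, we have $N^*\le C(1+\lambda)^2e^{14\lambda}S$.*

*(ii) If $\min\{k,\ \log(pk/\delta),\ 1/\varepsilon\}\ge e^{C_t(1+\lambda)}$, then $c_te^{2t\lambda}S\le N^*\le C_te^{2t\lambda}S$.*

*The upper bounds are attained by an algorithm that uses at most $C_tNp^tk^{2t}$ operations.*

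Part (i) determines the joint dependence on $k,p,\varepsilon$ and $\delta$ for every fixed order and width. For pairwise models it closes the gap between $k^4$ and $k^2$, with no loss in the exponent of (3). In the regime of part (ii), the constants depend on $t$ alone.

A large alphabet creates a difficulty that second-order cancellation does not resolve. A cell of a $t$-way table holds about $N/k^t$ observations, while its weight depends on unknown tables with $k^{t-1}$ entries each. The weight must also be accurate in every cell, because a hyperedge may be visible in only a few of them. We therefore split the weight according to how many of the cell's coordinates each part involves. A part involving $m$ coordinates has tables of size $k^{t-m}$ and can be learned from about $N/k^m$ observations. The ratio of table size to sample size is $k^t/N$ at every level.

Section 2 gives the estimator, its error bound and the lower bound. Section 3 applies them to support recovery and to pairwise models. Section 4 states the regression results behind the analysis, and Section 5 discusses related methods and limitations. The remaining proofs are in Section 6.

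*Notation.* Positive constants $c_t,C_t$ depend only on $t$, and $C$ is absolute. They may change from line to line. When a block $B\subseteq[p]$ is under discussion, $Z=X_{B^c}$ and $P(a,z)=P(X_B=a,Z=z)$. The operator $M_E$ averages a function uniformly over the coordinates in $E$, and $\Pi_E=\prod_{i\in E}(I-M_{\{i\}})$. Thus $\Pi_A$ fixes centered tables on $A$, annihilates functions that do not depend on some coordinate in $A$, and has norm at most $2^{|A|}$ for $\|\cdot\|_\infty$. Finally, $\varphi(u)=e^u-1-u$.

## 2. Methodology and error bounds

### 2.1. Methodology

Consider first a pair $\{i,j\}$ in a pairwise model. We can write
$$
P\big((a,b),z\big)=\exp\{W_{ij}(a,b)+u_a(z)+v_b(z)\}\,\nu(z).
$$
Give each observation in cell $(a,b)$ the weight $\exp\{-\hat u_a(Z)-\hat v_b(Z)\}$, where $\hat u_a$ and $\hat v_b$ are pilot estimates. The expected weighted count is proportional to
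$$
e^{W_{ij}(a,b)}\sum_z\nu(z)\exp\{(u_a-\hat u_a)(z)+(v_b-\hat v_b)(z)\}.
$$
After taking logarithms, the term linear in the pilot errors is a function of $a$ plus a function of $b$. Centering the rows and columns removes it.

For the general construction, let $1\le|B|\le t$ and $a,s\in[k]^B$. Define
$$
f_B^{a,s}(z)=\sum_{T\supseteq B}\big\{W_T(a,z_{T\setminus B})-W_T(s,z_{T\setminus B})\big\}.
$$
By (2), this is a sum of tables in at most $t-|B|$ coordinates, whose sup norms add up to at most $2\lambda$. For nonempty $D\subseteq B$, applying $M_{B\setminus D}$ to $f_D^{a_D,s_D}$ removes exactly the terms for which $T$ meets $B\setminus D$, because those tables are centered. Grouping the sets $T$ by $T\cap B$ gives
$$
\log\frac{P(a,z)}{P(s,z)}=f_B^{a,s}(z)+\sum_{\emptyset\ne D\subsetneq B}M_{B\setminus D}f_D^{a_D,s_D}(z).\tag{4}
$$

Split $N=tn$ observations into $t$ batches of size $n$, and set
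$$
L=\log\frac{5(pk^2)^t}{\delta},\qquad \tau=\sqrt{\frac{k^t+k^{t-1}L}{n}},\qquad \Gamma_m=e^{2\lambda(2^m-1)},\qquad \eta_m=\frac{\tau}{\sqrt{\Gamma_m}}.
$$
For $m=1,\dots,t-1$ in turn, batch $m$ is used to compute estimates $\hat f_B^{a,s}$ for all blocks of size $m$. The estimates from smaller blocks enter through the offset
$$
o_B^{a,s}=\sum_{\emptyset\ne D\subsetneq B}M_{B\setminus D}\hat f_D^{a_D,s_D},\tag{5}
$$
which is zero when $|B|=1$.

**Regression step.** Put $\hat f_B^{s,s}=0$. For $a\ne s$, pass once through the observations $X^{(1)},\dots,X^{(n)}$ of batch $m=|B|$. Let $U$ range over the subsets of $B^c$ of size $t-m$, and let $y$ range over $[k]^U$. At step $r$, compute
$$
\begin{aligned}
G_{r,U}(y)&=\eta_m\sum_{l<r}\xi_l\,1\{Z^{(l)}_U=y\},\qquad
\omega_{r,U}=\frac{\prod_y\cosh G_{r,U}(y)}{\sum_{U'}\prod_y\cosh G_{r,U'}(y)},\\
g_r(z)&=-2\lambda\sum_U\omega_{r,U}\tanh G_{r,U}(z_U),\\
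\xi_r&=1\{X^{(r)}_B=s\}-1\{X^{(r)}_B=a\}\exp\big\{-o_B^{a,s}(Z^{(r)})-g_r(Z^{(r)})\big\}.
\end{aligned}\tag{6}
$$
Set $\hat f_B^{a,s}=n^{-1}\sum_rg_r$. Note that $\|g_r\|_\infty\le2\lambda$, and hence $\|\hat f_B^{a,s}\|_\infty\le2\lambda$.

**Table step.** For each $A$ with $2\le|A|\le t$, let $\hat s$ be a most common value of $X_A$ in batch $t$. From that batch form
$$
\hat Q_A(a)=\sum_{r=1}^n1\{X^{(r)}_A=a\}\exp\big\{-o_A^{a,\hat s}(Z^{(r)})\big\},\qquad \hat W_A=\Pi_A\log\hat Q_A.\tag{7}
$$
If some cell is empty, put $\hat W_A=0$.

### 2.2. Computational complexity

We count arithmetic operations and evaluations of elementary functions. Level $m$ has at most $p^mk^{2m}$ regressions. Each step of (6), including the update of the running average, costs at most $C_t(pk)^{t-m}$.

The offsets need not be summed afresh for each block. Each pilot has the form $\hat f=\sum_U\hat f_U(z_U)$, and
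$$
M_E\hat f=\sum_{F\subseteq E}(-1)^{|F|}\Pi_F\hat f,\qquad \Pi_F\hat f=\sum_{U\supseteq F}\Pi_F\hat f_U.
$$
For a given pilot and observation, one pass through the pairs $F\subseteq U$ computes all the values $\Pi_F\hat f$ at cost $C_t(pk)^{t-m}$. Each offset then takes at most $C_t$ additions. The total cost is at most $C_tNp^tk^{2t}$.

### 2.3. Error bound

The first two terms in the bound below come from sampling error in the table. The third is the cost of estimating the weights.

**Theorem 2.** *There is a function $K_t(\lambda)\le e^{C_t(1+\lambda)}$, with $K_2(\lambda)=(1+\lambda)e^{7\lambda}$, such that the following holds. Let $\zeta=k^tL/n$ and*
$$
\gamma=e^{t\lambda}\sqrt\zeta+\Gamma_t\,\zeta+K_t(\lambda)\,\tau.
$$
*If $W\in\mathcal G(\lambda)$ and $\gamma\le c_t$, then with probability at least $1-\delta$,*
$$
\|\hat W_A-W_A\|_\infty\le C_t\gamma\qquad\text{for every terminal set }A.
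$$

**Remark 1.** Since $\tau^2=\zeta(1/L+1/k)$ and $L\ge\log k$, the third term is negligible next to the first as $k\to\infty$ with $t$ and $\lambda$ fixed. This is the source of Theorem 1(ii).

### 2.4. Lower bound

The lower bound compares a product distribution with a mixture of alternatives. Each alternative raises the probability of one rare cell in one block.

**Theorem 3.** *Under the conditions of Theorem 1,*
$$
\min(N_{\rm est},N_{\rm gr})\ge c_t\,e^{2t\lambda}\,k^t\,\varepsilon^{-2}\log(pk/\delta).
$$

## 3. Applications

### 3.1. Support recovery

Theorem 2 says nothing about sets that are not terminal, and we do not know in advance which sets these are. This causes no difficulty if only maximal sets are reported.

**Theorem 4.** *Let $W\in\mathcal G(\lambda,\varepsilon)$. Suppose that $\|\hat W_A-W_A\|_\infty\le\varepsilon/3$ for every terminal $A$. Then the maximal members of $\hat{\mathcal E}=\{A:\|\hat W_A\|_\infty>\varepsilon/2\}$ under inclusion are exactly the maximal hyperedges.*

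*Proof.* A terminal set belongs to $\hat{\mathcal E}$ if and only if it is a maximal hyperedge. Every nonterminal set is strictly contained in a maximal hyperedge, and no maximal hyperedge contains another. ∎

### 3.2. Pairwise models

For $t=2$ there is one level of regression and no offset within it. Theorem 2 then gives the following explicit bound.

**Corollary 1.** *Let $t=2$, $0<\varepsilon\le1$, $0<\delta\le1/4$ and $\ell=\log(pk/\delta)$. If*
$$
N\ge C\Big\{\frac{e^{4\lambda}k^2\ell}{\varepsilon^2}+\frac{e^{6\lambda}k^2\ell}{\varepsilon}+\frac{(1+\lambda)^2e^{14\lambda}\,k(k+\ell)}{\varepsilon^2}\Big\},
$$
*then $\max_{i<j}\|\hat W_{ij}-W_{ij}\|_\infty\le\varepsilon/3$ with probability at least $1-\delta$, for every $W\in\mathcal G(\lambda)$.*

On this event, thresholding at $\varepsilon/2$ selects no false edge and finds every edge of strength at least $\varepsilon$, whether or not weaker edges are present. When $\varepsilon\le\min(1,\lambda)$ we have $(1+\lambda)\varepsilon\le2\lambda$. The sample size is then smaller than (3) by a factor of order at least $k^2$. The running time remains quadratic in $p$ up to a logarithmic factor.

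## 4. Regression revisited

Write $h_B^{a,s}=f_B^{a,s}-\hat f_B^{a,s}$ for the error of a pilot, and
$$
\Delta_B^{a,s}=\sum_{\emptyset\ne D\subsetneq B}M_{B\setminus D}h_D^{a_D,s_D}
$$
for the error of an offset. By (4) and (5),
$$
P(a,z)=P(s,z)\exp\big\{o_B^{a,s}(z)+\Delta_B^{a,s}(z)+f_B^{a,s}(z)\big\}.\tag{8}
$$
We measure the size of a function $v$ of $z$ by
$$
R_{B,s}(v)=k^{|B|}\sum_zP(s,z)\,\varphi(v(z)),
$$
and write $w_B(s)=k^{|B|}P(X_B=s)$.

The first result concerns a single regression. The offset error enters it only through $\varphi$, and hence at second order.

**Proposition 1.** *Fix $B$ with $m=|B|\in\{1,\dots,t-1\}$, and fix $a\ne s$. Suppose $80(1+\lambda)\sqrt{\Gamma_m}\,\tau\le1$. Conditionally on the earlier batches, with probability at least $1-e^{-L}$,*
$$
R_{B,s}\big(\Delta_B^{a,s}+h_B^{a,s}\big)\le2R_{B,s}\big(\Delta_B^{a,s}\big)+\lambda\sqrt{\Gamma_m}\,\tau\,\{8+120\,w_B(s)\}.\tag{9}
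$$

The second result carries these bounds up the hierarchy. Call $s\in[k]^A$ *frequent* if $P(X_A=s)\ge\frac13\max_{s'}P(X_A=s')$. A frequent $s$ has $w_A(s)\ge1/3$.

**Proposition 2.** *There is a function $K_t(\lambda)$ as in Theorem 2, with $K_t(\lambda)\ge(1+\lambda)\sqrt{\Gamma_{t-1}}$, such that the following holds. If $80K_t(\lambda)\tau\le1$, then with probability at least $1-\delta/5$ over the first $t-1$ batches,*
$$
\sum_zP(Z=z\mid X_A=s)\,\varphi\big(\Delta_A^{a,s}(z)\big)\le C_tK_t(\lambda)\,\tau\tag{10}
$$
*for all $A$ with $2\le|A|\le t$, all $a\in[k]^A$ and all frequent $s$.*

## 5. Discussion

### 5.1. Related methods

Several ingredients come from earlier work.

- Treating the regression of a block on the remaining variables as a nuisance is the idea of Ren et al. (2015). Wang and Kolar (2016) developed related inference for sparse exponential family graphical models.
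- The cancellation in (7) is akin to that of doubly robust odds ratio estimators (Chen, 2007; Tchetgen Tchetgen, Robins and Rotnitzky, 2010).
- Weighting by the exponential of a negative energy is the principle of interaction screening (Vuffray et al., 2016). Abbeel, Koller and Ng (2006) use comparisons with a reference configuration.
- The quantity $\xi_r$ is a gradient of the calibration loss studied by Tan (2020).
- The update (6) is the Hedge algorithm of Freund and Schapire (1997), which Klivans and Meka (2017) brought to graphical models. We run it over all sign tables, which is feasible because the weights factorize over cells.

What this paper adds is the hierarchy (4)–(5) and its cellwise analysis. These keep the nuisance error at order $\sqrt{k^t/N}$, up to a logarithm, in all $k^t$ cells at once.

### 5.2. Dependence on the width

Outside the regime of Theorem 1(ii), we do not determine the exponent of $\lambda$. For $t=2$ our bounds place it between $4$ and $14$. For $t\ge3$ we have not optimized $C_t$, and the bound of Vuffray, Misra and Lokhov (2020) can be smaller than ours when $\lambda$ is large and $k$ and $1/\varepsilon$ are small. Like the earlier algorithms under (2), ours uses an upper bound on the width.

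### 5.3. Other measures of strength

Theorem 1 is a worst-case statement over tables, with strength measured entrywise. It does not rule out smaller sample sizes for structured tables, such as the scalar couplings of the classical Potts model, or for hyperedges that are strong in mean square.

## 6. Proofs

By (2), changing one coordinate of $x$ changes $\log P(x)$ by at most $2\lambda$. Hence
$$
P(x')\le e^{2\lambda d}P(x)\qquad\text{if $x$ and $x'$ differ in at most $d$ coordinates.}\tag{11}
$$
In particular, $w_B(s)\le e^{2\lambda|B|}$. There are at most $(pk^2)^t$ triples $(B,a,s)$ with $1\le|B|\le t$, and $(pk^2)^te^{-L}=\delta/5$.

**Lemma 1.** *The function $\varphi$ is convex and has the following properties.*

*(a) $e^u\le2+2\varphi(u)$ for all $u$, and $e^u\le4\varphi(u)$ for $u\ge1$.*

*(b) If $u=\pm u_1\pm\dots\pm u_d$ and $|u|,|u_1|,\dots,|u_d|\le H$, then $\varphi(u)\le de^{2H}\sum_i\varphi(u_i)$.*

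*(c) If $H\ge0$ and $u,v\le H$, then $\varphi(u+v)\le(1+e^H)\{\varphi(u)+\varphi(v)\}$.*

*Proof.* Part (a) says that $e^u\ge2u$, and that $3e^u\ge4+4u$ for $u\ge1$. Part (b) follows from the Cauchy–Schwarz inequality and the bounds $e^{-H}u^2/2\le\varphi(u)\le e^Hu^2/2$ for $|u|\le H$. For (c), combine the identity
$$
\varphi(u+v)=\varphi(u)+\varphi(v)+(e^u-1)(e^v-1)
$$
with $(e^u-1)^2=2\int_0^ue^y(e^y-1)\,dy\le2e^H\varphi(u)$ and the same bound for $v$. ∎

### 6.1. Proof of Proposition 1

Condition on the earlier batches and drop the indices $B,a,s,m$. Since $\|o\|_\infty\le2\lambda(2^m-2)$, we have $e^{-o-g_r}\le\Gamma$ and $|\xi_r|\le\Gamma$. The hypothesis gives
$$
3\eta\Gamma\le1,\qquad 80\lambda\eta\Gamma\le1.\tag{12}
$$

*Step 1: A deterministic regret bound.* Let $\mathcal D$ be the set of pairs $(U,\sigma)$ with $U\subseteq B^c$, $|U|=t-m$ and $\sigma:[k]^U\to\{-1,1\}$. Then $\log|\mathcal D|\le k^{t-m}+L$. As $m\le t-1$,
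$$
k^m(\log|\mathcal D|+L)\le2n\tau^2.\tag{13}
$$
Every $[-1,1]$-valued table on at most $t-m$ coordinates of $B^c$, including the zero table, is a convex combination of the functions $z\mapsto\sigma(z_U)$. Therefore $f/(2\lambda)$ is such a combination too.

At step $r$, give $(U,\sigma)$ the weight
$$
\exp\Big\{-\eta\sum_{l<r}\xi_l\,\sigma(Z_U^{(l)})\Big\}=\prod_y\exp\{-\sigma(y)G_{r,U}(y)\},
$$
and let $\Phi_r$ be the total weight. Under the normalized weights, $U$ has probability $\omega_{r,U}$. Given $U$, the sign $\sigma(y)$ has mean $-\tanh G_{r,U}(y)$. Thus $g_r(z)/(2\lambda)$ is the weighted mean of $\sigma(z_U)$.

Using $e^{-u}\le1-u+u^2$ for $|u|\le1$, we get
$$
\log\frac{\Phi_{r+1}}{\Phi_r}\le-\frac{\eta\,\xi_r\,g_r(Z^{(r)})}{2\lambda}+\eta^2\xi_r^2.
$$
Also $\Phi_1=|\mathcal D|$, and $\log\Phi_{n+1}\ge-\eta\sum_r\xi_r\sigma(Z_U^{(r)})$ for each $(U,\sigma)$. Average the last inequality over the convex combination representing $f/(2\lambda)$. This gives
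$$
\eta\sum_{r=1}^nY_r\le\log|\mathcal D|,\qquad\text{where }\ Y_r=\frac{\xi_r\,(g_r-f)(Z^{(r)})}{2\lambda}-\eta\xi_r^2.\tag{14}
$$

*Step 2: Passing to conditional expectations.* Let $\mathbb E_r$ denote expectation given the observations before step $r$. We have $|Y_r|\le3|\xi_r|$, so $|\eta Y_r|\le1$ by (12). Hence
$$
\mathbb E_re^{-\eta Y_r}\le\exp\{-\eta\,\mathbb E_rY_r+9\eta^2\,\mathbb E_r\xi_r^2\}.
$$
Apply Markov's inequality to the resulting supermartingale and use (14). With probability at least $1-e^{-L}$,
$$
\sum_r\mathbb E_r\big[\xi_r(g_r-f)(Z^{(r)})\big]\le\frac{2\lambda(\log|\mathcal D|+L)}{\eta}+20\lambda\eta\sum_r\mathbb E_r\xi_r^2.\tag{15}
$$

*Step 3: Evaluating both sides.* Put $v_r=\Delta+f-g_r$. By (8), $P(a,z)e^{-o-g_r}=P(s,z)e^{v_r}$. Since $\varphi'(v)=e^v-1$, convexity gives
$$
k^m\,\mathbb E_r\big[\xi_r(g_r-f)(Z^{(r)})\big]=k^m\sum_zP(s,z)(v_r-\Delta)(e^{v_r}-1)\ge R(v_r)-R(\Delta).
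$$
By Lemma 1(a),
$$
k^m\,\mathbb E_r\xi_r^2\le w+\Gamma k^m\sum_zP(s,z)e^{v_r}\le3\Gamma w+2\Gamma R(v_r).
$$
Multiply (15) by $k^m/n$, insert these two bounds and use (13). With $\bar R=n^{-1}\sum_rR(v_r)$, we obtain
$$
\bar R\le R(\Delta)+\frac{4\lambda\tau^2}{\eta}+60\lambda\eta\Gamma w+40\lambda\eta\Gamma\bar R.
$$
The last coefficient is at most $1/2$ by (12), and $\tau^2/\eta=\eta\Gamma=\tau\sqrt\Gamma$. Finally, $n^{-1}\sum_rv_r=\Delta+h$, so $R(\Delta+h)\le\bar R$ by Jensen's inequality. This proves (9). ∎

### 6.2. Proof of Proposition 2

By a union bound, (9) holds for all $(B,a,s)$ with $|B|\le t-1$ and $a\ne s$, with probability at least $1-\delta/5$. When $a=s$ all errors vanish. We work on this event.

*Step 1: Change of measure.* Let $\emptyset\ne D\subsetneq B$, and let $v$ be a function of $x_{D^c}$. Below, $y$ ranges over $[k]^{B\setminus D}$. Jensen's inequality and (11) give
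$$
\begin{aligned}
R_{B,s}(M_{B\setminus D}v)&\le k^{|D|}\sum_{y,z}P(s,z)\,\varphi(v(y,z))\\
&\le e^{2\lambda|B\setminus D|}\,k^{|D|}\sum_{y,z}P\big((s_D,y),z\big)\,\varphi(v(y,z))\\
&=e^{2\lambda|B\setminus D|}\,R_{D,s_D}(v).
\end{aligned}\tag{16}
$$
No power of $k$ is lost here. This is the reason for averaging over the coordinates in $B\setminus D$ in (5).

*Step 2: General order.* In this step $K$ denotes a quantity at most $e^{C_t(1+\lambda)}$ that may change from line to line. The functions $h_B$, $\Delta_B$ and $\Delta_B+h_B$ are bounded by $2^{t+2}\lambda$. Lemma 1(b) and (16) give, for $|B|\le t$,
$$
R_{B,s}(\Delta_B^{a,s})\le K\sum_{\emptyset\ne D\subsetneq B}R_{D,s_D}(h_D^{a_D,s_D}).\tag{17}
$$
For $|B|\le t-1$, write $h_B=(\Delta_B+h_B)-\Delta_B$. Lemma 1(b), inequality (9) and the bound $w_B(s)\le e^{2t\lambda}$ give
$$
R_{B,s}(h_B^{a,s})\le K\{R_{B,s}(\Delta_B^{a,s})+\tau\}.\tag{18}
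$$
Start from $\Delta_B=0$ for $|B|=1$ and alternate (18) and (17) at most $t-1$ times. This yields $R_{A,s}(\Delta_A^{a,s})\le K\tau$ for all $|A|\le t$.

The left side of (10) equals $R_{A,s}(\Delta_A^{a,s})/w_A(s)$, and $w_A(s)\ge1/3$ for frequent $s$. For $t\ge3$, we can therefore take $K_t(\lambda)=e^{C_t(1+\lambda)}$ with $C_t$ sufficiently large.

*Step 3: The pairwise constant.* Let $t=2$ and $A=\{i,j\}$, and let $s$ be frequent. Then
$$
w_{\{i\}}(s_i)\le k^2\max_{s'}P(X_A=s')\le3w_A(s).
$$
By (16) and (9) with $\Gamma_1=e^{2\lambda}$,
$$
\frac{R_{A,s}\big(M_{\{j\}}h_{\{i\}}^{a_i,s_i}\big)}{w_A(s)}\le\lambda e^{3\lambda}\tau\,\frac{8+120\,w_{\{i\}}(s_i)}{w_A(s)}\le384\,\lambda e^{3\lambda}\tau.
$$
The same holds with $i$ and $j$ exchanged. Both summands of $\Delta_A^{a,s}$ are at most $4\lambda$. By Lemma 1(c), the left side of (10) is at most $1536\,\lambda e^{7\lambda}\tau$. ∎

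### 6.3. Proof of Theorem 2

Let $\rho=C_tK_t(\lambda)\tau$ be the right side of (10). By taking $c_t$ small, we may assume that Proposition 2 applies, that $\rho\le1/10$ and $\zeta\le1/40$, and that
$$
\kappa:=6e^{t\lambda}\sqrt\zeta+5\Gamma_t\zeta+3\rho\le1/4.
$$
Condition on the first $t-1$ batches and assume (10).

We use Bernstein's inequality in the following form (Boucheron, Lugosi and Massart, 2013, Chapter 2). The average of $n$ independent copies of a variable $V\in[0,H]$ is within $\sqrt{2L\,\mathbb EV^2/n}+2HL/(3n)$ of its mean, with probability at least $1-2e^{-L}$.

*Step 1: The reference cell.* Let $p_A=\max_sP(X_A=s)$, so that $p_A\ge k^{-t}$. With probability at least $1-2\delta/5$, every empirical cell frequency of every $X_A$ in batch $t$ is within $p_A(\sqrt{2\zeta}+\zeta)\le p_A/3$ of its expectation. On this event, $\hat s$ is frequent for every $A$.

*Step 2: The mean of a weighted cell.* Fix a terminal set $A$, a cell $a$ and a frequent $s$. Let $\pi$ be the law of $Z$ given $X_A=s$, and write $o=o_A^{a,s}$ and $\Delta=\Delta_A^{a,s}$. Because $A$ is terminal, $f_A^{a,s}$ is the constant $f=W_A(a)-W_A(s)$. Define
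$$
V=\frac{1\{X_A=a\}\,e^{-o(Z)-f}}{P(X_A=s)}.
$$
By (8), its mean is $\mu=\mathbb E_\pi e^\Delta=1+\mathbb E_\pi\Delta+\mathbb E_\pi\varphi(\Delta)$. Jensen's inequality and $\log(1+u)\le u$ give
$$
0\le\log\mu-\mathbb E_\pi\Delta\le\rho.\tag{19}
$$
Also $\varphi(\mathbb E_\pi\Delta)\le\rho\le1/10$, which forces $|\mathbb E_\pi\Delta|\le1/2$. Hence $1/2\le\mu\le2$.

*Step 3: Its fluctuation.* We always have $e^{-o-f}\le\Gamma_t$ and $P(X_A=s)\ge k^{-t}/3$, so $V\le3k^t\Gamma_t$. On $\{\Delta\le1\}$, (8) and (11) give the better bound $e^{-o-f}\le e^{1+2t\lambda}$. On $\{\Delta>1\}$ we have $e^\Delta\le4\varphi(\Delta)$ by Lemma 1(a). Therefore
$$
\mathbb EV^2=\frac{\mathbb E_\pi[e^\Delta e^{-o-f}]}{P(X_A=s)}\le3k^t\big(2e^{1+2t\lambda}+4\Gamma_t\rho\big).
$$
Let $\bar V$ be the average of $V$ over batch $t$. With probability at least $1-2e^{-L}$,
$$
|\bar V-\mu|\le6e^{t\lambda}\sqrt\zeta+\sqrt{24\,\Gamma_t\zeta\rho}+2\Gamma_t\zeta\le\kappa.
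$$
In that case $\bar V\ge1/4$ and $|\log\bar V-\log\mu|\le4\kappa$. These bounds hold for all terminal $A$, all $a$ and all frequent $s$ at once, with probability at least $1-2\delta/5$.

*Step 4: Cancellation.* The events of Proposition 2, Step 1 and Step 3 hold together with probability at least $1-\delta$. On their intersection we may take $s=\hat s$, since Step 3 covers every frequent $s$. Then $\hat Q_A(a)=nP(X_A=s)e^f\bar V>0$, and (19) gives
$$
\log\hat Q_A(a)=W_A(a)+\big\{\log\big(nP(X_A=s)\big)-W_A(s)\big\}+\sum_{\emptyset\ne D\subsetneq A}\mathbb E_\pi M_{A\setminus D}h_D^{a_D,s_D}+\mathrm{Rem}(a),
$$
where $\|\mathrm{Rem}\|_\infty\le\rho+4\kappa$.

The term in braces does not depend on $a$. The law $\pi$ does not depend on $a$ either, so the term indexed by $D$ depends only on $a_D$. The operator $\Pi_A$ annihilates all these terms and fixes $W_A$. Hence
$$
\|\hat W_A-W_A\|_\infty\le2^t(\rho+4\kappa)\le C_t\gamma.\qquad∎
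$$

### 6.4. Proof of Theorem 3

Put $\alpha=3\varepsilon$, so that $\alpha\le4^{-t}\min(1,\lambda)$. Put $b=2^t\alpha$ and $\lambda_0=\lambda-4^t\alpha$. Then $b\le1$ and $\lambda_0\ge\max(0,\lambda-1)$.

*Step 1: Constructing the models.* Let $J\subset[k]$ have $\lfloor k/2\rfloor$ elements. Under $P_0$ the coordinates are independent, with $W_{\{i\}}=-\lambda_0$ on $J$ and $W_{\{i\}}=\lambda_0$ off $J$. Fix $\lfloor p/t\rfloor$ disjoint blocks of size $t$. For each such block $A$ and each $a\in J^A$, define
$$
P_{A,a}(x)\propto P_0(x)\exp\big(b\,1\{x_A=a\}\big).
$$
The number of these alternatives is $m_*=\lfloor p/t\rfloor\lfloor k/2\rfloor^t\ge pk/(6t)$.

The functions $\chi_i=1\{x_i=a_i\}-1/k$ are centered and bounded by one, and
$$
1\{x_A=a\}=\sum_{T\subseteq A}k^{|T|-t}\prod_{i\in T}\chi_i.
$$
Thus $P_{A,a}$ has width at most $\lambda_0+2^{t-1}b\le\lambda$. Its only maximal hyperedge is $A$, and $W_A(a)=b(1-1/k)^t\ge\alpha$. The model $P_0$ has no hyperedge. All these models belong to $\mathcal G(\lambda,\varepsilon)$.

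A procedure that solves either problem now yields a test of $P_0$ against these alternatives, with all error probabilities at most $\delta$. For recovery, reject when a hyperedge is reported. For estimation, reject when $\max_{|A|=t}\|\hat W_A\|_\infty>\varepsilon$.

*Step 2: The second moment of the mixture.* The probability $q=P_0(X_A=a)$ is the same for all alternatives, and
$$
q\le(2e^{-2\lambda_0}/k)^t\le(2e^2)^t\,k^{-t}e^{-2t\lambda}.
$$
With $\beta=e^b-1\le2b$, the likelihood ratio of one observation is
$$
\Lambda_{A,a}=\frac{1+\beta\,1\{x_A=a\}}{1+\beta q}.
$$
For different blocks, independence gives $\mathbb E_0\Lambda_{A,a}\Lambda_{A',a'}=1$. For the same block and $a\ne a'$, this expectation is $(1+2\beta q)/(1+\beta q)^2\le1$. Finally, $\mathbb E_0\Lambda_{A,a}^2\le1+4b^2q$.

The likelihood ratio $\bar\Lambda$ of the uniform mixture, based on $N$ observations, therefore satisfies
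$$
\mathbb E_0\bar\Lambda^2\le1+m_*^{-1}\exp(4Nb^2q).
$$

*Step 3: Conclusion.* The test rejects with probability at most $\delta$ under $P_0$ and at least $1-\delta$ under the mixture. By the Cauchy–Schwarz inequality, $(1-\delta)^2\le\delta\,\mathbb E_0\bar\Lambda^2$. Since $\delta\le1/4$,
$$
4Nb^2q\ge\log\frac{5m_*}{16\delta}\ge\frac17\log\frac{m_*}{\delta}\ge c_t\log\frac{pk}{\delta}.
$$
The last two inequalities use $m_*/\delta\ge4$ and $m_*\ge pk/(6t)$. Substituting $b=3\cdot2^t\varepsilon$ and the bound on $q$ completes the proof. ∎

### 6.5. Proof of Theorem 1

The lower bounds are Theorem 3, and the operation count is in Section 2.2. For the upper bounds, Theorems 2 and 4 show that it suffices to make $\gamma$ at most a small multiple of $\varepsilon$, with the multiple depending only on $t$. Note that $\log(pk/\delta)\le L\le C_t\log(pk/\delta)$ and $\tau^2=\zeta(1/L+1/k)\le2\zeta$.

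For part (i), let $K'=\max\{e^{t\lambda},\sqrt{\Gamma_t},K_t(\lambda)\}$, and take $n=\lceil C_tK'^2k^tL/\varepsilon^2\rceil$ with $C_t$ large. Each of the three terms of $\gamma$ is then small enough. We have $K'\le e^{C_t(1+\lambda)}$ in general, and $K'=(1+\lambda)e^{7\lambda}$ when $t=2$.

For part (ii), the hypothesis with $C_t$ sufficiently large ensures $\min(k,L)\ge2K_t(\lambda)^2$ and $\Gamma_t\varepsilon\le1$. Then $K_t(\lambda)\tau\le\sqrt\zeta$ and $\Gamma_t\zeta\le\zeta/\varepsilon$. Hence $n=\lceil C_te^{2t\lambda}k^tL/\varepsilon^2\rceil$ suffices. ∎

## References

Abbeel, P., Koller, D. and Ng, A. Y. (2006). Learning factor graphs in polynomial time and sample complexity. *J. Mach. Learn. Res.* **7** 1743–1788.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford Univ. Press.

Bresler, G. (2015). Efficiently learning Ising models on arbitrary graphs. In *Proc. STOC*.

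Chen, H. Y. (2007). A semiparametric odds ratio model for measuring association. *Biometrics* **63** 413–421.

Freund, Y. and Schapire, R. E. (1997). A decision-theoretic generalization of on-line learning and an application to boosting. *J. Comput. System Sci.* **55** 119–139.

Hamilton, L., Koehler, F. and Moitra, A. (2017). Information theoretic properties of Markov random fields, and their algorithmic applications. In *Proc. NeurIPS*. arXiv:1705.11107.

Jalali, A., Ravikumar, P., Vasuki, V. and Sanghavi, S. (2011). On learning discrete graphical models using group-sparse regularization. In *Proc. AISTATS*.

Klivans, A. and Meka, R. (2017). Learning graphical models using multiplicative weights. In *Proc. FOCS*. arXiv:1706.06274.

Lokhov, A. Y., Vuffray, M., Misra, S. and Chertkov, M. (2018). Optimal structure and parameter learning of Ising models. *Sci. Adv.* **4** e1700791.

Ravikumar, P., Wainwright, M. J. and Lafferty, J. D. (2010). High-dimensional Ising model selection using $\ell_1$-regularized logistic regression. *Ann. Statist.* **38** 1287–1319.

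Ren, Z., Sun, T., Zhang, C.-H. and Zhou, H. H. (2015). Asymptotic normality and optimalities in estimation of large Gaussian graphical models. *Ann. Statist.* **43** 991–1026.

Santhanam, N. P. and Wainwright, M. J. (2012). Information-theoretic limits of selecting binary graphical models in high dimensions. *IEEE Trans. Inform. Theory* **58** 4117–4134.

Tan, Z. (2020). Regularized calibrated estimation of propensity scores with model misspecification and high-dimensional data. *Biometrika* **107** 137–158.

Tchetgen Tchetgen, E. J., Robins, J. M. and Rotnitzky, A. (2010). On doubly robust estimation in a semiparametric odds ratio model. *Biometrika* **97** 171–180.

Vuffray, M., Misra, S. and Lokhov, A. Y. (2020). Efficient learning of discrete graphical models. In *Proc. NeurIPS*. arXiv:1902.00600.

Vuffray, M., Misra, S., Lokhov, A. Y. and Chertkov, M. (2016). Interaction screening: Efficient and sample-optimal learning of Ising models. In *Proc. NeurIPS*.

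Wang, J. and Kolar, M. (2016). Inference for high-dimensional exponential family graphical models. In *Proc. AISTATS*.

Wu, S., Sanghavi, S. and Dimakis, A. G. (2019). Sparse logistic regression learns all discrete pairwise graphical models. In *Proc. NeurIPS*. arXiv:1810.11905.
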